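\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{frontmatter}

\title{The bounded-degree detachments of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the graphs of bounded maximum degree that are detachments of a
complete graph. This settles a problem that Edwards had solved for restricted
classes, such as triangle-free planar graphs. We deduce that the harmonious
chromatic number of a graph of bounded degree can be computed in polynomial
time. We also find the exact length of a shortest $k$-radius sequence, for every
$k$ and every sufficiently large alphabet.
\end{abstract}

\begin{keyword}
detachment \sep exact colouring \sep harmonious chromatic number \sep
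$k$-radius sequence \sep absorption
\MSC[2020] 05C15 \sep 05C51 \sep 05B40
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

In the terminology of Edwards~\cite{survey,detach}, an \emph{exact
$n$-colouring} of a simple graph $H$ is a map from $V(H)$ to $\{1,\dots,n\}$ for
which
\begin{enumerate}
\item[(i)] adjacent vertices have different colours;
\item[(ii)] no pair of colours appears on two edges; and
\item[(iii)] every pair of distinct colours appears on some edge.
\end{enumerate}
Such a colouring exists precisely when $H$ is a \emph{detachment} of $K_n$, that
is, when $H$ can be formed by splitting the vertices of $K_n$ and sharing out
their edges. A colouring satisfying (i) and (ii) is \emph{harmonious}, and the
least number of colours in one is the \emph{harmonious chromatic number} $h(H)$.
We call a partial colouring harmonious if identifying the vertices of each
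colour creates no loop or multiple edge. In particular, no uncoloured vertex may
have two neighbours of the same colour.

Counting edges gives a necessary condition. Let the \emph{load} of a colour be
the sum of the degrees of its vertices. In an exact $n$-colouring every load is
$n-1$, and $H$ has $\binom n2$ edges. Correct loads are not enough. Suppose that
$n\equiv1\pmod3$ and that all degrees are $3$, except for two adjacent vertices
of degrees $1$ and $2$. The loads then force these two vertices to have the same
colour. Call a vertex \emph{$R$-rare} if at most $R$ vertices of $H$ have its
degree.

Harmonious colourings have been studied since the early 1980s;
see~\cite{survey}. Finding $h(H)$ is NP-hard even for trees~\cite{emtrees}.
For bounded degree, Edwards determined $h(H)$ for large trees~\cite{trees} and
proved that $h(H)\sim\sqrt{2e(H)}$ in general~\cite{bounded}. He then considered
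which graphs are detachments of complete graphs~\cite{detach}. He gave necessary
and sufficient conditions for large graphs in certain classes, including the
triangle-free planar graphs of bounded degree. An answer for all graphs of
bounded degree must include Wilson's existence theorem for Steiner
systems~\cite{wilson}, which is the case where $H$ is a disjoint union of copies
of $K_k$. It must also cover graphs with no small separators, such as expanders.
We prove that loads and rare vertices are the only obstructions. Conditions of
this kind originate in Edwards's work~\cite{trees,detach}.

\begin{theorem}\label{thm:main}
For every $d$ there is an integer $R$ with the following property. A graph $H$
of maximum degree at most $d$ is a detachment of $K_n$ if and only if there is a
map $\psi\colon V(H)\to\{1,\dots,n\}$ such that
\begin{enumerate}
\item[(a)] every colour has load $n-1$; and
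\item[(b)] the restriction of $\psi$ to the $R$-rare vertices is a harmonious
partial colouring of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An exact colouring satisfies (a) and (b). For the converse, assume that $d\ge2$
and discard any isolated vertices. Lemma~\ref{lem:reduce} turns $H$ into a
nearly regular graph by identifying vertices. If $n\ge n_0(d)$, then
Proposition~\ref{prop:core} gives an exact colouring of that graph, and hence of
$H$. Finally, increase $R$ so that $R\ge n_0^2$, which only strengthens~(b).
If $n<n_0$, every vertex is now rare, and $\psi$ itself is exact.
\end{proof}

Condition (a) concerns only the degree sequence, and (b) concerns a bounded
number of vertices. This has the following consequence.

\begin{theorem}\label{thm:harm}
Fix $d\ge2$. For graphs $H$ of maximum degree at most $d$, the number $h(H)$ can
be computed in polynomial time. If $H$ is $d$-regular with $N$ vertices, and $N$
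is sufficiently large, then $h(H)$ is the least $n$ such that
$N\le n\lfloor(n-1)/d\rfloor$ and, if $d\mid n-1$, also
$n(n-1)/d-N\notin\{1,\dots,d\}$.
\end{theorem}

A sequence over an alphabet of $n$ letters is a \emph{$k$-radius sequence} if
every two letters occur somewhere within distance $k$ of each other. Jaromczyk
and Lonc~\cite{jl} introduced these sequences to model a first-in first-out
cache. Let $f_k(n)$ be the least length of one. Ghosh~\cite{ghosh} found
$f_1(n)$, and Bondy, Lonc and Rz\k{a}\.zewski~\cite{blr} found $f_2(n)$ for most
$n$. For fixed $k$, Blackburn~\cite{blackburn} proved that $f_k(n)\sim n^2/(2k)$,
and the error term was later reduced to $O(n\log n)$~\cite{dlr}.

\begin{theorem}\label{thm:radius}
Fix $k\ge1$, and put $a=\lceil(n-1)/(2k)\rceil$ and $\sigma=2ka-(n-1)$. For all
sufficiently large $n$,
\[
f_k(n)=na+\max\{k-\sigma,0\}.
\]
\end{theorem}

The plan of the proof loosely resembles Bean's construction~\cite{bean} of a tight
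single-change covering design with block size $6$. Such a design is an exact
colouring of the interval graph formed by its runs. Bean prescribed a few long
runs, called anchors, and obtained the rest from a satisfiability solver. We also
prescribe a small anchored part first, in which the anchors stay in place while
a single element changes. The completion is probabilistic, and single changes
then repair its remaining errors.

This is a form of absorption~\cite{rrs}. The use of an algebraic structure for
the purpose follows Keevash~\cite{keevash}, and our changes are relatives of
subsquare exchanges in Latin squares~\cite{ch}. The approximate colouring in
Section~\ref{sec:bulk} is a version of Edwards's asymptotic
result~\cite{bounded}. The way that reserved pairs are covered in
Section~\ref{sec:gaps} is adapted from Barber, K\"uhn, Lo and
Osthus~\cite{bklo}. Wilson's theorem is not used.

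We reduce to nearly regular graphs in Section~\ref{sec:model}, build the anchored
structure in Section~\ref{sec:anchors}, and complete the colouring in
Section~\ref{sec:complete}. Theorems~\ref{thm:harm} and~\ref{thm:radius} are
proved in Section~\ref{sec:apps}.

\section{A nearly regular formulation}
\label{sec:model}

Let $2\le D\le\Delta$. A simple graph with $\binom n2$ edges and maximum degree
at most $\Delta$ is \emph{$(D,\Delta)$-standard} if it has a set $W$ of $n$
vertices whose degrees are congruent to $n-1$ modulo $D$, and all its other
vertices have degree $D$. Vertices of $W$ may be isolated.

\begin{proposition}\label{prop:core}
For fixed $D$ and $\Delta$ and sufficiently large $n$, every
$(D,\Delta)$-standard graph with $\binom n2$ edges has an exact $n$-colouring.
\end{proposition}

\begin{lemma}\label{lem:reduce}
For every $d\ge2$ there are $R$ and $\Delta$ with the following property. If all
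degrees of $H$ lie between $1$ and $d$, and some $\psi$ satisfies (a) and (b),
then $H$ can be made $(d!,\Delta)$-standard by identifying vertices and adding
isolated vertices.
\end{lemma}

\begin{proof}
Put $D=d!$, $R_0=0$, $\Delta_i=d^2R_i+dD$ and $R_{i+1}=3\Delta_i^3$, and take
$R=R_{d+1}$ and $\Delta=\Delta_d$. For some $i\in\{0,\dots,d\}$, no degree occurs
a number of times in $(R_i,R_{i+1}]$. Call the $R_i$-rare vertices \emph{fixed}.

For each colour $x$ and degree $j$, divide the non-fixed vertices of colour $x$
and degree $j$ into classes of size $D/j$, leaving fewer than $D/j$ over. The
remaining vertices of colour $x$, including the fixed ones, form one further
class, possibly empty. Its degree sum is at most $\Delta_i$ and is congruent to
$n-1$ modulo $D$. Contracting the classes gives a multigraph with the required
degrees. We make it simple by exchanging non-fixed vertices of equal degree.

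Arrange the vertices so as to minimise the number of loops and, subject to this,
the number of pairs of parallel edges. If there is a loop, then by (b) it has an
end $u$ that is not fixed. Suppose instead that there are no loops, but that
$uv$ and $u'v'$ are parallel, with $u,u'$ in one class. By (b), we may name the
ends so that $u\ne u'$ and $u$ is not fixed.

In either case, the classes within distance $2$ of the class of $u$ contain at
most $3\Delta_i^3$ vertices. Exchange $u$ with a vertex $w$ of the same degree
outside these classes. This creates no loop and destroys every loop at $u$. If
there were no loops, an edge at $u$ can now be parallel only to another edge at
$u$, to which it was parallel before, and the same holds for $w$. The pair
$uv,u'v'$ is no longer parallel. Both cases contradict minimality.
\end{proof}

We need three tools. The first is the theorem of Pippenger and
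Spencer~\cite{ps}, in the form given in~\cite{kahn}. The \emph{codegree} of two
nodes of a hypergraph is the number of edges containing both.

\begin{theorem}[Pippenger and Spencer]\label{thm:ps}
For every $j\ge2$ and $\gamma>0$ there is $\delta>0$ such that every $j$-uniform
hypergraph with degrees at most $q$ and codegrees at most $\delta q$ has a proper
edge-colouring with at most $(1+\gamma)q$ colours.
\end{theorem}

The second is a form of Chernoff's bound~\cite{pansri}. Let $T=\sum_iT_i$ be a
sum of indicator variables. If $\Pr(T_i=1\text{ for all }i\in I)\le\prod_{i\in
I}p_i$ for every set $I$, and $\sum_ip_i\le\theta$, then for $t>0$,
\begin{equation}
\Pr(T\ge\theta+t)\le\exp\left(-\frac{t^2}{2(\theta+t)}\right).
\label{eq:chernoff}
\end{equation}
The third is a greedy extension. A pair of colours is \emph{used} if it appears
on an edge.

\begin{lemma}\label{lem:greedy}
Let a graph of maximum degree at most $\Delta$ have a harmonious partial
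colouring. Let $U$ be a set of uncoloured vertices of degree at most $D$, let $Z$
be a set of colours, and let $A$ be a graph of unused pairs. Suppose that each
colour has at most $\kappa$ edges to $U$, where $\kappa$ is a positive integer.
Suppose also that any $D$ or fewer colours, each lying in $Z$ or appearing on a
neighbour of $U$, have more than
\[
|U|/\kappa+3\Delta^3+D(D+1)\kappa
\]
common $A$-neighbours in $Z$. Then the colouring extends harmoniously to $U$,
using only pairs in $A$ and colours in $Z$, each colour at most $\kappa$ times.
Moreover, each vertex of $U$ differs in colour from all others within
distance~$3$.
\end{lemma}

\begin{proof}
Colour the vertices of $U$ in turn. At any step, at most $|U|/\kappa$ colours
have been chosen $\kappa$ times, and at most $3\Delta^3$ appear within distance
$3$. The colour of each coloured neighbour lies in at most $(D+1)\kappa$ newly
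used pairs. Hence some common $A$-neighbour is available.
\end{proof}

\section{The anchors}
\label{sec:anchors}

Let $p>D$ be a prime, let $F\ne\mathbb F_p$ be a finite field of characteristic
$p$, and fix $\beta\in F\setminus\mathbb F_p$ and a set $Z\subseteq F$ of size
$m$. We define a set $S$ of colours, consisting of rows and points.

The \emph{rows} are the vectors $(z,0)$ with $z\in Z$ and $(t,1)$ with $t\in F$,
in the group $F\times\mathbb F_p$. The \emph{points} are the symbols $[i,a]$ with
$0\le i<D$ and $a\in F\times\mathbb F_p$. The points $[0,(y,0)]$ are
\emph{ports}, and all other points are \emph{anchors}. We abbreviate the row
$(z,0)$ to $z$ and the port $[0,(y,0)]$ to $y$. Thus $Z$ is also a set of rows.
We write $P$ for the set of ports.

A \emph{cell} $(r,a)$ consists of a row $r$ and a \emph{column}
$a\in F\times\mathbb F_p$. Its \emph{block} is
\[
\{[i,a+ir]:0\le i<D\},
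\]
with one exception: in row $(t,1)$ and column $(y,0)$, the port $y$ is replaced
by the port $t/\beta-y$. The \emph{star} of the cell consists of the $D$ pairs
joining $r$ to its block. The blocks in each row partition the points, so the
stars partition the pairs of a row and a point. We identify a pair
$(z,y)\in Z\times P$ with the cell $((z,0),(y,0))$, whose star contains it.

Two blocks share at most one point. Indeed, two anchors of a block determine $r$
and $a$. If a block contains the port $w$ and the anchor $[i,a']$, then $a'$ is
$(w+iz,0)$ in row $z$, or $((1/\beta+i)t-w,i)$ in row $(t,1)$. Since $i$ and
$1/\beta+i$ are non-zero, this also determines the cell.

Each cell will represent a vertex whose neighbours are coloured by its block.
The vertex is initially coloured by its row. The next lemma says what can be
achieved by recolouring these vertices.

\begin{lemma}\label{lem:absorb}
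For every $K\ge1$ there is $s=s(K,p)$ such that the following holds when
$|F|\ge sm$. Delete at most $Km$ cells from each row in $Z$. Let
$L,L_0\subseteq Z\times P$ be bipartite graphs with equal degrees at every vertex,
and degrees at most $Km$ on $Z$. Suppose that every cell of $L_0$ is deleted and
no cell of $L$ is deleted. Then the undeleted cells can be recoloured by rows so
that the pairs joining their colours to their blocks are distinct, and are the
pairs of the undeleted stars with $L$ removed and $L_0$ added.
\end{lemma}

\begin{proof}
For $z\in Z$ and distinct ports $y,w$, put $t=\beta(y+w)$. The \emph{move}
$(z;y\to w)$ exchanges the colours $z$ and $(t,1)$ on the $2p$ cells lying in
these two rows and in the columns
\begin{equation}
\bigl(y+\mu(t-z),\ \mu\bigr)\qquad(\mu\in\mathbb F_p).
\label{eq:move}
\end{equation}
This set of columns is invariant under adding the difference of the two rows.
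Hence the $p$ blocks in one row have the same union as the $p$ blocks in the
other, except that row $z$ has the port $y$ and row $(t,1)$ has the port $w$.
Both colours therefore keep their anchors, while $z$ \emph{loses} $y$ and
\emph{gains} $w$, and $(t,1)$ does the opposite. A move $(z';w\to y)$ involves the
same row $(t,1)$ and cancels the effect on that colour. We shall choose moves in
such pairs, on disjoint sets of undeleted cells.

A \emph{demand} $(z,z',y)$, with $z\ne z'$, asks that $z$ lose $y$ and that $z'$
gain $y$. Matching $L$ with $L_0$ at each port expresses the required change as
a set of demands. Regarded as arcs $z\to z'$, these form a digraph in which each
in-degree equals the corresponding out-degree. Decompose it into directed cycles.
Each $z$ lies in at most $Km$ of them.

To \emph{merge} consecutive demands $(z,z',y)$ and $(z',z'',y')$, choose a port
$w$ and make the moves
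\begin{equation}
(z;y\to w),\quad(z';w\to y),\quad(z';y'\to w),\quad(z'';w\to y').
\label{eq:four}
\end{equation}
This leaves the single demand $(z,z'',w)$, or none if $z=z''$. In each cycle,
start with one demand and merge it alternately with its successor and its
predecessor until nothing remains. Each row of the cycle takes part in at most
three merges.

It remains to choose $w$ at each merge. Call $(z,w)$, $(z',w)$ and $(z'',w)$ its
\emph{hub cells}. A cell in a row of $Z$ is \emph{marked} if it is deleted, lies
in $L$, lies in an earlier move, or is an earlier hub cell. Each row has $O(Kpm)$
marked cells. We require the hub cells to be unmarked, which excludes $O(Kpm)$
values of $w$, including $y$ and $y'$.

This requirement has three consequences, by induction. Each pair in $Z\times P$
is lost by at most one move or outstanding demand, and gained by at most one. No
pair is both lost and gained by outstanding demands, so $y\ne y'$
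in~\eqref{eq:four}. Finally, the cell with $\mu=0$ in the $Z$-row of a move, which
is the pair that the move loses, is undeleted and lies in no earlier move.

Next we require that the cells with $\mu\ne0$ in the $Z$-rows of the new moves be
unmarked. For fixed $\mu\ne0$, the first coordinate of the column is an affine
function of $w$ with slope $\mu\beta$ or $1+\mu\beta$, and neither is zero. This
excludes $O(Kpm)$ further values.

By \eqref{eq:move}, moves $(z_1;y_1\to w_1)$ and $(z_2;y_2\to w_2)$ share a cell
in a row outside $Z$ only if, for some $\mu\in\mathbb F_p$,
\begin{equation}
y_1+w_1=y_2+w_2\quad\text{and}\quad y_1-\mu z_1=y_2-\mu z_2 .
\label{eq:clash}
\end{equation}
These equations also give $w_1+\mu z_1=w_2+\mu z_2$. Let the first move be new and
the second be earlier. If $y_1$ is prescribed and $w_1=w$, then $z_2$ and $\mu$
determine the pair lost by the earlier move. They therefore determine that move,
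and hence $w$. If $w_1$ is prescribed and $y_1=w$, the same argument applies to
the pair gained. This excludes at most $4pm$ values.

Lastly, we compare the four moves in \eqref{eq:four} with each other. As
$y\ne y'$, the first two use a different row $(t,1)$ from the last two. Within
each of these pairs, \eqref{eq:clash} excludes at most $p$ values of $w$. The
second and third moves meet in row $z'$ only if $w=y'+\mu\beta(y'-y)$ for some
$\mu$. When $z=z''$, the first and fourth meet only if $w=y+\mu\beta(y-y')$.
In total $O(Kpm)$ ports are excluded, so $w$ can be chosen if $s$ is large enough.
\end{proof}

\section{Completing the colouring}
\label{sec:complete}

This section proves Proposition~\ref{prop:core}. Let $H$ be
$(D,\Delta)$-standard, and let $p$ be the least prime exceeding $D$. Choose
positive constants $1/s$, $c$, $\rho$ and $\varepsilon$ in this order, each
sufficiently small in terms of $\Delta$ and the earlier ones, and let $n$ be
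large. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $\Delta$, while
$o(\cdot)$ refers to $n\to\infty$ with all these constants fixed.

Take the structure of Section~\ref{sec:anchors} with $cn/p<|F|\le cn$ and
$m=\lfloor|F|/s\rfloor$. Then $|S|=O(sm)=O(cn)$. Put
\[
n'=(1+\varepsilon)n,\qquad b=n'-|S|,\qquad q=\lfloor n^{1/4}\rfloor,\qquad
\nu=\lceil b/q\rceil .
\]
Besides $S$ we use \emph{provisional} colours, arranged in $\nu$ \emph{parts} of a
common size $(1+o(1))q$ to be fixed later. This is $\varepsilon n+o(n)$ colours
too many, which will allow us to discard those that behave badly.

\subsection{The prescribed part}
\label{sec:prescribed}

Choose $\Omega(n^2)$ edges $uu'$, called \emph{sites}, at distance at least $20$
from $W$ and from each other. By the pigeonhole principle, we may assume that the
graphs induced by the sets $N(u)\cup N(u')$, with $u$ and $u'$ labelled, are all
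isomorphic to one graph $J$. Each object below is placed at a site of its own.
Only $O(cn^2)$ sites are needed.

A \emph{gap} of type $1$, $2$ or $3$ is the set $\{u\}$, $\{u,u'\}$ or
$N(u)\cup N(u')$, respectively. The edges leaving a gap are \emph{border edges},
and their outer ends form its \emph{border}. Set aside $N_i$ gaps of type $i$,
where $N_1=3m^2$ and $N_3=\lceil3\rho mn\rceil$. Writing $E$ for the total number
of border edges, choose $N_2$ so that
\begin{equation}
N_2+N_3e(J)+\rho E=\frac{m^2}2+\rho m(n'-m)-\frac{n'^2-n^2}2+O(1).
\label{eq:N2}
\end{equation}
Each gap of type $2$ adds $1+2\rho(D-1)$ to the left side, so this is possible,
with $m^2/3\le N_2\le2m^2/3$. It follows that $3Dm^2\le E\le5Dm^2$.

Colour each border with distinct ports, so that no two borders share two ports
and each port lies on $O(N_i/|F|)$ borders of type $i$. This can be done greedily.
A border has at most $2D^2$ vertices, so at most half of the ports can lie on
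$4D^2N_i/|F|$ or more borders of type $i$. We avoid these ports, and also the
$O(m/s)$ ports that have shared a border with one already chosen for the present
border.

Let $\lambda_y=O(m/s)$ be the number of border edges at vertices coloured $y$.
Choose $L_0\subseteq Z\times P$ with degree $\lambda_y$ at each port $y$, by
running cyclically through $Z$. Then $|L_0|=E$, and the degree $\ell_z$ of each
$z\in Z$ satisfies $3Dm\le\ell_z\le5Dm$.

Next we form a random graph $X$ of \emph{reserved} pairs. Reserve each pair
between $Z$ and $S\setminus Z$ that is not in $L_0$ with probability $\rho$. For
each $z\in Z$ and each part, reserve all pairs between $z$ and that part with
probability $\rho$. These choices are independent. Delete every cell whose star
meets $L_0\cup X$. By Chernoff's bound, the following hold with probability
$1-o(1)$.
\begin{enumerate}
\item[(X1)] Any $j\le D$ colours outside $Z$ have at least $\rho^jm/2$ common
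$X$-neighbours in $Z$.
\item[(X2)] Two colours outside $Z$ have at most $2\rho^2m$ common
$X$-neighbours, unless they lie in the same part.
\item[(X3)] Each $z\in Z$ is joined in $X$ to $(\rho+o(1))\nu$ parts, and to at
most $2\rho n$ colours in all. There are $\rho(m|S|-m^2-E)+o(n^2)$ reserved pairs
inside $S$.
\item[(X4)] Each row has $O(m)$ deleted cells. For each port $y$, only $O(m/s)$ of
the cells $(z,y)$ are deleted.
\end{enumerate}

For each undeleted cell, take a site, colour $u$ with the row, and colour $N(u)$
bijectively with the block. No pair has been used twice, since blocks share at
most one point and contain at most one port. For each pair in $S$ that is still
unused, is not inside $Z$ and is not in $L_0\cup X$, colour the ends of a further
site with that pair.

The uncoloured vertices outside the gaps form the \emph{bulk}. Each $x\in S$ now
has $O(cn)$ edges to the bulk. Give colour $x$ to the vertex $u$ of further sites
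until this number is $b+O(1)$ if $x\notin Z$, or $(1-\rho)b+O(1)$ if $x\in Z$.

The partial colouring is harmonious. Two colours of $S$ occur together at no more
than two sites, and each bulk vertex has at most one neighbour coloured from $Z$.
The border edges and the edges with both ends coloured are together as numerous
as the unreserved pairs of $S$ not inside $Z$. There are $N_2+N_3e(J)$ edges
inside gaps, and $(|S|-\rho m)b+O(n)$ edges between coloured vertices and the
bulk. Subtracting these from $\binom n2$, and using \eqref{eq:N2} and (X3), shows
that the number of edges inside the bulk is
\begin{equation}
\tfrac12\bigl(n'^2-|S|^2\bigr)-|S|b+o(n^2)=\tfrac12b^2+o(n^2).
\label{eq:bulk}
\end{equation}

\subsection{The bulk}
\label{sec:bulk}

For a bulk vertex $v$ and a part $i$, define a weight $g_v(i)$. It is $1$ if $v$
has no neighbour coloured from $Z$. If $v$ has a neighbour coloured $z\in Z$, it
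is $0$ when $z$ is joined to part $i$ in $X$, and $1/(1-\rho)$ otherwise. For
$i\ne j$, consider the sum of $g_v(i)g_{v'}(j)$ over ordered pairs of adjacent
bulk vertices. The colouring so far is independent of the reservations for the
parts, so by \eqref{eq:bulk} this sum has mean $b^2+o(n^2)$. It is a constant plus
a sum of independent terms of size $O(n)$, one for each $z\in Z$. By Hoeffding's
inequality, we may fix $X$ so that the sum is $b^2+o(n^2)$ for all $i\ne j$.

Assign the bulk vertices to parts in turn. Each $v$ chooses uniformly from the
parts $i$ with $g_v(i)>0$ that have not been chosen within distance $2$ of $v$.
Whatever the earlier choices, it chooses $i$ with probability at most
$(1+o(1))g_v(i)/\nu$. Let the \emph{label} of a vertex be its part, or its colour
if this is in $S$. There are an outcome and an integer $q_1=(1+o(1))q$ such that
\begin{enumerate}
\item[(B1)] at most $q_1^2$ edges join any two parts;
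\item[(B2)] at most $q_1$ edges join any colour of $S$ to any part; and
\item[(B3)] in any part, at most $\sqrt q$ vertices have neighbours with both of
two given distinct labels.
\end{enumerate}
To see this, write each count as a sum of indicators of events that prescribe the
parts of at most three vertices. Our probability bounds sum to $(1+o(1))q^2$ in
(B1), and to at most $(1+o(1))q$ in (B2). In (B3) they sum to $O(n^2/\nu^3)$,
$O(n/\nu^2)$ or $O(1/\nu)$, according as none, one or both of the labels lie in
$S$, and each of these is $o(1)$. The events in each count split into $O(1)$
families, within which they concern disjoint sets of vertices. Now apply
\eqref{eq:chernoff} to each family and take a union bound.

We colour the parts in order. On reaching part $j$, divide the edges from part
$j$ to each later part into at most $q_1$ \emph{bundles} of at most $q_1$ edges.
Represent each vertex of part $j$ by a hyperedge whose nodes are the colours of
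its coloured neighbours and the bundles containing its other edges. Add private
nodes to make every hyperedge have size $\Delta+1$. We colour these vertices, with
the colours of part $j$, by a proper edge-colouring of this hypergraph.

Bundles and colours of $S$ have degree at most $q_1$. So does a colour from an
earlier part $i$, since it occurs at most once in each bundle from $i$ to $j$.
The neighbours of a vertex have distinct labels, so codegrees are at most
$\sqrt q$ by (B3). By Theorem~\ref{thm:ps}, parts of $(1+o(1))q$ colours suffice.
The resulting partial colouring $\varphi$ is harmonious and uses no reserved pair.

There are $b^2/2+(|S|-\rho m)b+o(n^2)$ unreserved pairs containing a provisional
colour, and $\varphi$ uses all but $o(n^2)$ of them. Thus all but $o(n)$
provisional colours lie in only $o(n)$ of the unused ones. The same is true of
every colour in $S$, by (X3) and our choice of its number of edges to the bulk.
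Also, all but $O(\sqrt n)$ provisional colours appear at most $\sqrt n$ times
within distance $3$ of $W$. Keep a set $B$ of $n-|S|$ provisional colours with
both properties, and uncolour the vertices with the other provisional colours.
From now on the $n$ colours are those of $S\cup B$.

We next put each colour on exactly one vertex of $W$. Choose an independent set
$W_S\subseteq W$ of size $|S|$, and recolour $W$ by independent uniformly random
bijections $W_S\to S$ and $W\setminus W_S\to B$. Uncolour all other vertices within
distance $2$ of $W$. Each edge of $H[W]$ now has a pair meeting $B$. If this pair
also appears on another edge, uncolour an end of that other edge whose colour is
in $B$. The partial colouring is again harmonious.

We claim that the bijections can be chosen so that, for every colour $x$, only
$o(n)$ vertices of $\varphi^{-1}(x)$ are equal or adjacent to a vertex altered in
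the last paragraph. At most $\sqrt n$ of them lie within distance $3$ of $W$. To
count the others, let $G_x$ consist of the $O(n)$ pairs given by $\varphi$ to edges
with an end within distance $1$ of $\varphi^{-1}(x)$. Let $T_x$ be the number of
edges of $H[W]$ whose new pair lies in $G_x$. For $j=2,3,4$, there are $O(n^j)$
ways to choose two edges of $H[W]$, possibly equal, that span $j$ vertices, and
to colour them with pairs from $G_x$. Each such colouring has probability at most
$(2/|S|)^j$. Hence $\mathbb E\,T_x^2=O(c^{-4})$ and $\Pr(T_x>n^{2/3})=o(1/n)$,
which proves the claim.

Call a pair \emph{missing} if it meets $B$ and is neither used nor reserved. Every
colour now lies in $o(n)$ missing pairs and in at most $\Delta$ used reserved
pairs. Every colour has at most $2\varepsilon n$ edges to uncoloured bulk
vertices, since $\varphi$ gives it at most one edge to each discarded colour.
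There are at most $\varepsilon n^2$ uncoloured bulk vertices. Finally, each colour
occurs once on $W$, so however we extend the colouring,
\begin{equation}
\text{every load in $H$ is congruent to $n-1$ modulo $D$.}
\label{eq:load}
\end{equation}

\subsection{The gaps}
\label{sec:gaps}

Let $H^-$ be $H$ without the border edges, so that each gap is a component of
$H^-$. We first extend the colouring to a harmonious colouring of $H^-$ that uses
precisely the pairs outside $L_0$. The colours within each gap will be distinct;
Lemma~\ref{lem:greedy} preserves this because gaps have diameter at most $3$.

\emph{Missing pairs.} Put each of the $o(n^2)$ missing pairs on the edge $uu'$ of
its own gap of type $3$. Let $U$ consist of the other vertices of these gaps and
the uncoloured bulk vertices. Apply Lemma~\ref{lem:greedy} in $H^-$, with
$\kappa=\lceil\sqrt\varepsilon\,n\rceil$ and with $A$ consisting of the unused
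pairs that are reserved or inside $Z$. Its hypotheses hold because
$|U|\le2\varepsilon n^2$ and (X1) leaves at least $\rho^Dm/3$ common neighbours.
Afterwards, each colour lies in $O(\sqrt\varepsilon\,n)$ used pairs that are
reserved or inside $Z$.

\emph{Reserved pairs.} For $x\notin Z$, let $Y_x$ be the set of $z\in Z$ for which
$xz$ is reserved and unused. Then $|Y_x|\ge\rho m/3$. Put $\lambda_x=0$ if $x$ is
not a port. Exactly $n-1-|Y_x|-\lambda_x$ pairs at $x$ are used in $H^-$, and the
only other edges at vertices coloured $x$ are $\lambda_x$ border edges. So $x$ has
load $n-1-|Y_x|$, and $D$ divides $|Y_x|$ by \eqref{eq:load}.

We partition the sets $Y_x$ in turn into $D$-sets. On reaching $x$, let $\Phi_x$
be the graph on $Y_x$ of pairs that are used or lie in an earlier $D$-set. We stop
if its maximum degree exceeds $|Y_x|/(5D)$. Otherwise we choose uniformly at
random a partition of $Y_x$ into independent $D$-sets of $\Phi_x$.

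Such a partition exists. In any partition into $D$-sets, a given element $z'$ can
be exchanged with at least $|Y_x|-2|Y_x|/5-D\ge|Y_x|/2$ elements of other sets so
that neither has a neighbour in its new set. Repeating this removes all edges
from the sets. The same exchanges turn each valid partition with $z$ and $z'$
together into at least $|Y_x|/2$ valid partitions with them apart, and each of
these arises at most $D-1$ times. So $z$ and $z'$ are placed together with
probability at most $2D/|Y_x|\le6D/(\rho m)$.

Fix $x$ and $z\in Y_x$. By (X3), at most $2\rho n$ colours $x'$ have $z\in Y_{x'}$,
and $O(q)$ of them share a part with $x$. For any other $x'\ne x$, (X2) shows that
the $D$-set containing $z$ in $Y_{x'}$ contains a second element of $Y_x$ with
conditional probability at most $12D\rho$. By \eqref{eq:chernoff}, with probability
$1-o(1)$ every $\Phi_x$ that we reach has maximum degree
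$O(\rho^2n+\sqrt\varepsilon\,n)<\rho m/(15D)$. Hence the process can be completed.

For each chosen $D$-set in $Y_x$, take a new gap of type $3$, colour $u$ with $x$,
and colour $N(u)$ with the $D$-set. This needs at most $\rho mn$ gaps, so there
are enough. Every reserved pair is now used.

\emph{Pairs inside $Z$.} Each $z\in Z$ lies in $O(\rho n)$ used pairs inside $Z$.
Apply Lemma~\ref{lem:greedy} to all remaining vertices of gaps of type $3$, with
$\kappa=\lceil40D\rho n\rceil$ and with $A$ consisting of the unused pairs inside
$Z$. All coloured neighbours of these vertices in $H^-$ have colours in $Z$. There
are at least $m/2$ common $A$-neighbours, while $|U|/\kappa\le2DN_3/\kappa<m/6$.

The only edges of $H^-$ still without a pair are the gaps of type $2$. The only
unused pairs outside $L_0$ are inside $Z$. Since $e(H^-)=\binom n2-|L_0|$, these
two sets have the same size, and we match them arbitrarily.

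Each $z\in Z$ now appears in fewer than $m$ gaps of type $2$ and $O(\rho n)$ gaps
of type $3$. It therefore meets $e_z\le2Dm<\ell_z$ border edges. Its load is
$n-1-\ell_z+e_z$, so $D$ divides $\ell_z-e_z$ by \eqref{eq:load}. Give colour $z$
to $(\ell_z-e_z)/D$ gaps of type $1$. The inner end of every border edge of a gap
of type $2$ or $3$ has a colour in $Z$, so these numbers sum to $N_1$. All vertices
are now coloured.

\emph{Border edges.} The border edges carry pairs in $Z\times P$, with $\ell_z$ at
each $z$ and $\lambda_y$ at each $y$, counted with multiplicity. Exchanging the
colourings of two gaps of the same type, along an isomorphism, preserves these
numbers and the pairs used in $H^-$. For each type $i$, every $z\in Z$ lies in
$O(N_i/m)$ gaps and every port lies on $O(N_i/|F|)$ borders.

Call a border edge \emph{bad} if its pair is a deleted cell or appears on another
border edge. Call a pair in $Z\times P$ \emph{blocked} if it is a deleted cell or
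appears on any border edge. By (X4), there are $O(m)$ blocked pairs at each $z$
and $O(m/s)$ at each port.

Suppose that a gap $I$ of type $i$ has a bad edge. We seek a gap $I'$ of type $i$
such that no colour in either gap forms a blocked pair with a port on the border
of the other. The number of gaps excluded is
\[
O(m/s)\,O(N_i/m)+O(m)\,O(N_i/|F|)=O(N_i/s)<N_i,
\]
so $I'$ exists. Every port on the border of $I$ is blocked with a colour in $I$,
so the two borders share no port. After we exchange the colourings of $I$ and
$I'$, their border edges carry distinct pairs that were not blocked. This reduces
the number of bad edges, and we repeat it until none remains.

The border edges now carry a set $L$ of distinct undeleted cells, with the same
degrees as $L_0$. In $H$, the pairs of $L$ appear twice, those of $L_0$ do not
appear, and all others appear once. Apply Lemma~\ref{lem:absorb}, with $K=O(1)$,
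to recolour the vertices $u$ representing the undeleted cells. Every pair then
appears exactly once. This proves Proposition~\ref{prop:core}.\qed

\section{Two exact values}
\label{sec:apps}

\subsection{The harmonious chromatic number}

\begin{proof}[Proof of Theorem~\ref{thm:harm}]
For each $n$ with $M=\binom n2-e(H)\ge0$, form $H^+$ by adding $M$ isolated edges
to $H$. Then $h(H)\le n$ if and only if $H^+$ is a detachment of $K_n$. To test the
condition of Theorem~\ref{thm:main}, try all colourings of the at most $(d+1)R$
rare vertices of $H^+$. For each harmonious one, decide whether the loads can be
completed to $n-1$. This can be done by dynamic programming over the colours,
recording how many vertices of each degree remain. Only values $n\le|V(H)|$ are
needed, so the total time is polynomial.

Now let $H$ be $d$-regular. In a harmonious $n$-colouring, each colour has at most
$\lfloor(n-1)/d\rfloor$ vertices. If $d\mid n-1$, put $j=n(n-1)/d-N$. The unused
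pairs form a graph whose degrees are multiples of $d$ and sum to $dj$. Hence $j=0$
or $j\ge d+1$, and the stated conditions are necessary.

Suppose that they hold. As $N$ is large, we have $N,n>R$. If $M=0$ or $2M>R$, then
$H^+$ has no rare vertices. We obtain (a) by giving each colour at most
$\lfloor(n-1)/d\rfloor$ vertices of $H$ and completing its load with vertices of
degree $1$. If $0<2M\le R$, then $d\mid n-1$, since otherwise $2M\ge n$. Here
$dj=2M$ is even and $d+1\le j\le n$, so there is a $d$-regular graph on $j$ of the
colours. Colour the added edges with its edges, and complete the loads with
vertices of $H$. This gives (a) and~(b).
\end{proof}

For $d=2$ the formula agrees with the known value for cycles~\cite{survey}. For
disjoint copies of $K_{d+1}$, the case $M=0$ is Wilson's theorem.

\subsection{Sequences of radius \texorpdfstring{$k$}{k}}

The lower bound below is the usual counting argument; compare~\cite{jl,blr}. What
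is new is that it is attained.

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Put $e=\max\{k-\sigma,0\}$. Each occurrence of a letter is within distance $k$ of
at most $2k$ other positions, so every letter occurs at least $a$ times. Suppose
that $e>0$ and that a letter occurs among the first $e$ positions. Those
occurrences together meet at most $e+k-1=2k-\sigma-1$ other letters. More than
$2k(a-1)$ letters remain, so it occurs at least $a$ times after position $e$.
Hence $f_k(n)\ge na+e$.

For the upper bound, join two of the positions $1,\dots,na+e$ when they differ by
at most $k$. For $1\le i\le e$, identify $i$ with $na+i$, and keep one edge from
each parallel pair. The resulting graph has $na$ vertices, and each identified
vertex has degree
\[
(k+i-1)+(k+e-i)-(e-1)=2k.
\]
Call $2k-\deg v$ the \emph{deficit} of $v$. At most $2k$ vertices have positive
deficit, and each deficit is at most $k-e\le\sigma$. If the total deficit is
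$\tau$, the graph has $\binom n2+(n\sigma-\tau)/2$ edges. Delete a matching of
$(n\sigma-\tau)/2$ edges between vertices of degree $2k$, and call the result $H$.

Give distinct colours to the vertices that originally had positive deficit.
Distribute the ends of the matching so that each of the $n$ colours has total
deficit $\sigma$. Then distribute the vertices of degree $2k$ so that each colour
has $a$ vertices. Every load is $2ka-\sigma=n-1$.

The matching is empty if $\sigma=0$, and otherwise has at least $n-2k$ ends. So,
for large $n$, every rare vertex of $H$ originally had positive deficit. These
vertices have distinct colours, which gives (b). By Theorem~\ref{thm:main}, $H$
has an exact $n$-colouring. Reading the colours in order of position gives a
$k$-radius sequence of length $na+e$.
\end{proof}

For $k=1$ this recovers Ghosh's values, $\binom n2+1$ for odd $n$ and
$\binom n2+n/2$ for even $n$.

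\section{Concluding remarks}
\label{sec:remarks}

The proof gives no practical bound on $R$, or on the least $n$ from which
Theorem~\ref{thm:radius} holds. It would be interesting to know how quickly the
maximum degree may grow with $n$, and whether there is a similar characterisation
of the detachments of complete uniform hypergraphs.

\end{document}
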